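\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\refname}{Bibliography}

\begin{document}

\begin{center}
{\huge The Dennis trace mod $n$\\[3mm] from splittings of projective modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract:}
Karoubi and Lambre defined, for every ring $A$, a natural homomorphism
$K_1(A;\Z/n)\to HH_1(A;\Z/n)$ compatible with the Dennis traces in degrees
$0$ and $1$. We give a short proof of their theorem. A splitting of
$P\otimes A\to P$ is a linear map, so it has a trace, and this trace lifts
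the rank of the projective module $P$ to $A$. The required identities then
follow from the linearity of the trace. We also give a direct derivation of
their lower bound for the class group of a cyclotomic field.
\medskip

\noindent{\bf R\'esum\'e :}
Nous red\'emontrons bri\`evement le th\'eor\`eme de Karoubi et Lambre sur la
trace de Dennis modulo $n$. Une section de $P\otimes A\to P$ poss\`ede une
trace, qui rel\`eve dans $A$ le rang du module projectif $P$ ; les
identit\'es voulues s'en d\'eduisent par lin\'earit\'e. Nous retrouvons aussi
leur minoration du groupe des classes d'un corps cyclotomique.
\medskip

\noindent{\bf Keywords:} Dennis trace, finite coefficients,
Hattori--Stallings trace, Mirimanoff polynomials.
\medskip

\noindent{\bf AMS classification:} Primary 19D55. Secondary 16E40, 11R18,
11R29.
\bigskip

\noindent 1. Construction of the trace mod $n$.\\
1.1. The source and the target.\\
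1.2. The trace of a splitting.\\
1.3. The homomorphism $\overline D_1$.
\medskip

\noindent 2. The cyclotomic inequality.\\
2.1. Logarithmic derivatives.\\
2.2. Linear forms on the class group.
\bigskip

We fix a commutative ring $k$, a unital $k$-algebra $A$ and an integer
$n\geq2$; for an arbitrary ring, take $k=\Z$. Unmarked tensor products are
over $k$. The letters $P,Q,R$ denote finitely generated projective right
$A$-modules, and $nP$ is the sum of $n$ copies of $P$. For an $A$-bimodule
$M$ we put $M_\natural=M/[A,M]$. For an abelian group $G$, the kernel and
cokernel of multiplication by $n$ are $G_{(n)}$ and $G/(n)$.

\section*{Introduction.}

The Dennis traces $D_i:K_i(A)\to HH_i(A)$, $i=0,1$, do not detect the class
group of a number field. M.~Karoubi and T.~Lambre \cite{KL} showed that a
trace with finite coefficients can detect it. Their main theorem is the
following.

\begin{theo}\label{main}
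There is a group homomorphism
$\overline D_1:K_1(A;\Z/n)\to HH_1(A;\Z/n)$, natural in $A$, for which the
following diagram with exact rows commutes.
{\scriptsize
$$
\xymatrix@C=1.4em{
K_1(A)\ar[d]^-{D_1}\ar[r]^-{n} & K_1(A)\ar[d]^-{D_1}\ar[r]^-{\rho} &
K_1(A;\Z/n)\ar[d]^-{\overline D_1}\ar[r]^-{\partial} &
K_0(A)\ar[d]^-{D_0}\ar[r]^-{n} & K_0(A)\ar[d]^-{D_0}\ar[r] &
K_0(A)/(n)\ar[d]^-{\overline D_0}\\
HH_1(A)\ar[r]^-{n} & HH_1(A)\ar[r]^-{\rho} &
HH_1(A;\Z/n)\ar[r]^-{\partial} & HH_0(A)\ar[r]^-{n} & HH_0(A)\ar[r] &
HH_0(A;\Z/n)}
$$}
\end{theo}

The proof in \cite[1.4--1.5]{KL} develops a noncommutative differential
calculus in coordinates. It then exhibits $2$-forms whose boundaries account
for changes of coordinates and for composition. A second route is to construct
the Dennis trace as a map of spectra and reduce it modulo $n$; see McCarthy
\cite{Mc}, and also \cite{CLMPZ,Hu,Ta}. This requires Waldhausen's
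construction and the delooping and Morita invariance theorems for Hochschild
homology. One must also compare the group $K_1(A;\Z/n)$, given by generators
and relations, with a homotopy group. Keeping only the degree one part of
McCarthy's formula removes the homotopy theory, but still requires Morita
invariance to return from the category of projective modules to $A$.

The proof below uses none of these tools. Choose $A$-linear sections $s$ and
$t$ of $P\otimes A\to P$ and $Q\otimes A\to Q$. For an isomorphism
$\alpha:nP\to nQ$ we set
$$
\overline D_1[P,\alpha,Q]=
\bigl[\,\tr(\alpha^*t^{\oplus n}-s^{\oplus n}),\ r(s)-r(t)\,\bigr],
$$
where $r(s)\in A$ is obtained from the trace of $s$. This expression is affine
in $s$ and $t$, which makes its independence of the choices a one-line
calculation. Under composition it telescopes. The resulting map is the one of
\cite{KL} (Remark~\ref{same}).

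The ingredients have the following sources. The trace is that of Hattori
\cite{Ha} and Stallings \cite{St}. Cuntz and Quillen identified sections of
$P\otimes A\to P$ with connections \cite[Prop.~8.1]{CQ1}, and the truncated
Hochschild complex of 1.1 is part of their $X$-complex \cite{CQ2}. The trace
of a difference of connections is the simplest Chern--Simons form (see
\cite{PPRS} for the noncommutative theory), and Karoubi and Lambre use it
themselves when $A$ is commutative \cite[1.6]{KL}. Our contribution is to take
the trace of \emph{each} section as well. This supplies the component of
degree $0$ which the commutative argument lacks, and makes that argument work
for every ring.

The principal application in \cite{KL} concerns $A=\Z[\zeta]$, where $\zeta$
is a root of unity of odd prime order $p$. Let $d_p^-$ be the dimension of the
part of $Cl(A)_{(p)}$ on which complex conjugation acts by $-1$. Let
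$M_m(X)=\sum_{j=1}^{p-1}j^{m-1}X^j$ be the Mirimanoff polynomials. For
$t\in\Z/p$, let $r_p(t)$ be the number of odd $m$ with $3\leq m\leq p$ and
$M_m(t)\neq0$.

\begin{theo}\label{cyclo}
Let $a,b$ be integers such that $p\nmid ab(a-b)$ and the ideal $(a-b\zeta)$ is
a $p$-th power. Then $d_p^-\geq r_p(a/b)$. The hypotheses hold if
$a^p=b^p+c^p$ with $(a,b,c)=1$ and $p\nmid abc$.
\end{theo}

Theorem 5 of \cite{KL}, which is close to a result of Br\"uckner \cite{Br},
gives the bound $r_p(a/b)-2$. The sharper bound is not new. For solutions of
Fermat's equation it follows from Kummer's congruences and Ribet's theorem
\cite[4.6]{KL}, and Gras \cite[\S3]{Gr} proves the underlying statement for
each odd character. We include a version of the latter argument written with
differentials, since it replaces the auxiliary group ring and the circulant
matrices of \cite[4.3]{KL} by one geometric series. The results of \cite{KL}
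on Dedekind rings and quadratic fields are neither used nor reproved here.

\section{Construction of the trace mod $n$.}

The objects in Theorem~\ref{main} are recalled in 1.1. In 1.2 we attach an
element of $A$ to a splitting, and in 1.3 we prove the theorem.

\subsection{The source and the target.}

Consider triples $(P,\alpha,Q)$, where $\alpha:nP\to nQ$ is an isomorphism. An
isomorphism from $(P,\alpha,Q)$ to $(P',\alpha',Q')$ is a pair of isomorphisms
$f:P\to P'$, $g:Q\to Q'$ with $g^{\oplus n}\alpha=\alpha'f^{\oplus n}$. The
abelian group $K_1(A;\Z/n)$ is generated by the isomorphism classes of
triples, with relations
\begin{align*}
[P\oplus P',\alpha\oplus\alpha',Q\oplus Q']&=[P,\alpha,Q]+[P',\alpha',Q'],\\
[P,\beta\alpha,R]&=[P,\alpha,Q]+[Q,\beta,R].
\end{align*}
As in \cite{KL}, the upper row of the diagram is Bass's exact sequence
\cite[VII.5]{Ba} for the cofinal functor $P\mapsto nP$. Its maps are
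$\partial[P,\alpha,Q]=[P]-[Q]$ and $\rho(g)=[A^m,g\oplus\id,A^m]$ for
$g\in GL_m(A)$.

Give $A\otimes A$ the bimodule structure $a(x\otimes y)a'=ax\otimes ya'$. Let
$\Omega$ be the kernel of the multiplication $\mu:A\otimes A\to A$, and put
$da=1\otimes a-a\otimes1$. The reversed multiplication
$$\tau:A\otimes A\to A,\qquad \tau(x\otimes y)=yx,$$
takes the same value on $ax\otimes y$ and $x\otimes ya$. It is therefore
defined on $(A\otimes A)_\natural$ and on $\Omega_\natural$.

The normalized Hochschild complex has $A$ in degree $0$ and $\Omega$ in degree
$1$. Its boundaries in degree $1$ form the subgroup $[A,\Omega]$, and its last
differential $b(a_0\,da_1)=a_1a_0-a_0a_1$ is the restriction of
$\tau$.\footnote{This is the sign used in the computations of
\cite[1.4--1.5]{KL}. The opposite convention replaces $(\omega,a)$ by
$(\omega,-a)$ in (\ref{cone}), and so changes the sign of the lower map
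$\partial$.}
By definition, $HH_*(A;\Z/n)$ is the homology of the cone of multiplication by
$n$ on this complex, with differential $(u,v)\mapsto(bu+nv,-bv)$. Thus
\begin{equation}\label{cone}
HH_1(A;\Z/n)=
\frac{\{(\omega,a)\in\Omega_\natural\oplus A\mid\tau\omega+na=0\}}
     {\{(n\eta,-\tau\eta)\mid\eta\in\Omega_\natural\}}.
\end{equation}
The lower row of the diagram is the exact sequence of the cone, with
$\rho[\omega]=[\omega,0]$ and $\partial[\omega,a]=[a]$.

Finally, $D_0[P]\in A_\natural$ is the trace of $\id_P$, the map
$\overline D_0$ is $D_0$ modulo $n$, and $D_1(g)$ is the class of
$\sum_{i,j}(g^{-1})_{ji}\,dg_{ij}$ in $\Omega_\natural$.

\subsection{The trace of a splitting.}

Let $M$ be a bimodule and $P^*=\Hom_A(P,A)$. The trace with coefficients in
$M$ is the additive map
$$
\tr_M:\Hom_A(P,P\otimes_AM)\cong P\otimes_AM\otimes_AP^*\to M_\natural,
\qquad x\otimes m\otimes\varphi\mapsto\varphi(x)m.
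$$
It is natural in $M$. If $(x_j,\varphi_j)$ is a dual basis of $P$, then $f$
corresponds to $\sum_jf(x_j)\otimes\varphi_j$, so that
\begin{equation}\label{coord}
\tr_Mf=\sum_j(\varphi_j\otimes1)f(x_j).
\end{equation}
For an isomorphism $\alpha:P\to Q$ and a linear map $g:Q\to Q\otimes_AM$, put
$\alpha^*g=(\alpha^{-1}\otimes1)g\alpha$. The operation $\alpha^*$ sends
$y\otimes m\otimes\psi$ to $\alpha^{-1}y\otimes m\otimes\psi\alpha$. From this
and from (\ref{coord}) we get the usual rules
\begin{equation}\label{rules}
\tr_M(\alpha^*g)=\tr_Mg,\qquad \tr_M(f\oplus g)=\tr_Mf+\tr_Mg.
\end{equation}

Since $P$ is flat, tensoring it with $0\to\Omega\to A\otimes A\to A\to0$ gives
an exact sequence of right modules
$$0\to P\otimes_A\Omega\to P\otimes_A(A\otimes A)=P\otimes A\to P\to0.$$

\begin{defi}
A \emph{splitting} of $P$ is an $A$-linear section $s:P\to P\otimes A$ of this
sequence. Its \emph{rank} is $r(s)=\tau(\tr_{A\otimes A}s)\in A$.
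\end{defi}

Splittings exist because $P$ is projective, and the difference of two
splittings is a linear map $P\to P\otimes_A\Omega$. If $s$ and $t$ are
splittings, so are $\alpha^*t$ and $s\oplus t$. By (\ref{rules}), their ranks
are $r(t)$ and $r(s)+r(t)$.

\begin{lemma}\label{rank}
Let $s,s'$ be splittings of $P$. Then
\begin{itemize}
\item[a)] $\tau\tr_\Omega(s'-s)=r(s')-r(s)$;
\item[b)] the class of $r(s)$ in $A_\natural$ is $D_0[P]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) is the naturality of the trace for $\Omega\subset A\otimes A$.
Naturality for $\mu$ gives $\mu(\tr_{A\otimes A}s)=\tr_A\id_P$. This proves
b), because $\tau$ and $\mu$ agree modulo $[A,A]$.
\end{proof}

\subsection{The homomorphism $\overline D_1$.}

\begin{proof}[Proof of Theorem~\ref{main}]
Given a triple $(P,\alpha,Q)$, choose splittings $s$ of $P$ and $t$ of $Q$,
and put
$$
z=\bigl(\tr_\Omega(\alpha^*t^{\oplus n}-s^{\oplus n}),\ r(s)-r(t)\bigr)
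\in\Omega_\natural\oplus A.
$$
By Lemma~\ref{rank}\,a), $\tau$ sends the first component to $nr(t)-nr(s)$.
Hence $z$ has a class in the group (\ref{cone}), which we call
$\overline D_1[P,\alpha,Q]$.
\smallskip

\emph{Choices.} Replace $s,t$ by other splittings $s+f$, $t+g$, and put
$\eta=\tr_\Omega g-\tr_\Omega f$. By (\ref{rules}) and Lemma~\ref{rank}\,a),
this adds $(n\eta,-\tau\eta)$ to $z$. The class of $z$ is unchanged.
\smallskip

\emph{Relations.} We may now choose the splittings as we like. For isomorphic
triples, transport the splittings along the isomorphism; by (\ref{rules}), $z$
is unchanged. For a direct sum, use $s\oplus s'$ and $t\oplus t'$. The
identification $n(P\oplus P')=nP\oplus nP'$ takes $(s\oplus s')^{\oplus n}$ to
$s^{\oplus n}\oplus s'^{\oplus n}$, and likewise for $t$, so $z$ is additive
by (\ref{rules}). For a composite, use splittings $s,t,u$ of $P,Q,R$. The
second components add. So do the first, as one sees by taking traces in
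$$
(\beta\alpha)^*u^{\oplus n}-s^{\oplus n}
=\alpha^*(\beta^*u^{\oplus n}-t^{\oplus n})
+(\alpha^*t^{\oplus n}-s^{\oplus n}).
$$
Thus $\overline D_1$ is a homomorphism on $K_1(A;\Z/n)$.
\smallskip

\emph{The diagram.} Lemma~\ref{rank}\,b) gives
$\partial\overline D_1=D_0\partial$. Let $g\in GL_m(A)$, and let $s=t$ be the
splitting $e_j\mapsto e_j\otimes1$ of $A^m$. For the triple defining $\rho(g)$
we have $z=(\tr_\Omega(g^*s-s),0)$, and
$$
(g^*s-s)(e_j)
=\sum_i\bigl(g^{-1}(e_i)\otimes g_{ij}-g^{-1}(e_i)g_{ij}\otimes1\bigr)
=\sum_ig^{-1}(e_i)\otimes_Adg_{ij}.
$$
By (\ref{coord}) this map has trace $D_1(g)$, so $\overline D_1\rho=\rho D_1$.
The other squares commute because $D_0$ and $D_1$ are additive.
\smallskip

\emph{Naturality.} Let $h:A\to B$ be a homomorphism of algebras and put
$P_B=P\otimes_AB$. The composite of $s$ with $P\otimes A\to P_B\otimes B$
extends $B$-linearly to a splitting of $P_B$, and likewise for $t$. Dual bases
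also extend to $B$. By (\ref{coord}), the pair attached to
$(P_B,\alpha_B,Q_B)$ by these splittings is the image of $z$ under $h$.
\end{proof}

\begin{rem}\label{same}
Let us check that this is the map of \cite{KL}. A dual basis
$(x_j,\varphi_j)$ of $P$ gives a splitting
$s(x)=\sum_jx_j\otimes\varphi_j(x)$, whose rank $\sum_j\varphi_j(x_j)$ is the
rank used there. Choose $t$ in the same way. Let $U$ and $V$ be the matrices
of $\alpha$ and $\alpha^{-1}$ in the resulting dual bases of $nP$ and $nQ$,
and put $e=VU$. The calculation made above for $g^*s-s$ now gives
$$\tr_\Omega(\alpha^*t^{\oplus n}-s^{\oplus n})=\tr(V\,dU)-\tr(e\,de).$$
Since $e^2=e$, we have $e(de)e=0$, and so $\tr(e\,de)=\tr(e(de)e)=0$ in
$\Omega_\natural$. What remains is the formula of \cite[1.5]{KL}.
\end{rem}

\begin{rem}
If $A$ is commutative, then $\Omega_\natural$ is the module $\Omega^1_{dR}(A)$
of K\"ahler differentials, and $\tau$ vanishes on it. The group (\ref{cone})
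becomes $\Omega^1_{dR}(A)/(n)\oplus A_{(n)}$. As $x\mapsto s(x)-x\otimes1$ is
a connection, the first component of $\overline D_1$ is the map $D_1^{(n)}$ of
\cite[1.6]{KL}, which therefore needs no separate construction.
\end{rem}

\section{The cyclotomic inequality.}

In this section $k=\Z$, $A=\Z[\zeta]$ and $\mathfrak p=(1-\zeta)$. For
$\nu\in(\Z/p)^\times$, let $\sigma_\nu$ be the automorphism
$\zeta\mapsto\zeta^\nu$. In 2.1 we read off Kummer's logarithmic derivatives
from the Dennis trace $u\mapsto du/u$ of the local ring $A_{\mathfrak p}$. In
2.2 we let them descend to $Cl(A)_{(p)}$.

\subsection{Logarithmic derivatives.}

The derivative at $\zeta$ of the cyclotomic polynomial is
$p\zeta^{-1}/(\zeta-1)$, which generates $\mathfrak p^{p-2}$. Hence
$\Omega^1_{dR}(A)=\Omega^1_{dR}(A_{\mathfrak p})$ is free on $d\zeta/\zeta$
over
$$A/\mathfrak p^{p-2}=(\Z/p)[T]/(T-1)^{p-2}.$$
Let $m$ be odd, with $3\leq m\leq p-2$. For $u\in A_{\mathfrak p}^\times$,
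write $du/u=f(\zeta)\,d\zeta/\zeta$ with $f=\sum_jf_jT^j$, and put
$$
\ell_m(u)=\sum_jj^{m-1}f_j
=\Bigl(\bigl(T\tfrac{d}{dT}\bigr)^{m-1}f\Bigr)(1)\in\Z/p.
$$
The last expression vanishes when $(T-1)^{p-2}$ divides $f$, because
$m-1<p-2$. So $\ell_m:A_{\mathfrak p}^\times\to\Z/p$ is a well-defined
homomorphism.

\begin{lemma}\label{kummer}
For such $m$, the following hold.
\begin{itemize}
\item[a)] $\ell_m(\sigma_\nu u)=\nu^m\ell_m(u)$.
\item[b)] $\ell_m$ vanishes on $A^\times$.
\item[c)] If $a,b\in\Z$, $p\nmid ab(a-b)$ and $t=a/b$, then
$\ell_m(a-b\zeta)=M_m(t)/(1-t)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Applying $\sigma_\nu$ replaces $f(T)$ by $\nu f(T^\nu)$.

b) For $u=\pm\zeta^j$ we may take $f$ constant, so $\ell_m(u)=0$. Let
$\varepsilon\in A^\times$. All conjugates of the algebraic integer
$\varepsilon/\sigma_{-1}\varepsilon$ have absolute value $1$. By Kronecker's
theorem it is a root of unity, hence of the form $\pm\zeta^j$. Since $m$ is
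odd, a) gives $2\ell_m(\varepsilon)=0$.

c) Modulo $p$ we have $(1-t\zeta)\sum_{j=1}^p(t\zeta)^j=t\zeta(1-t)$, so
$$
\frac{d(1-t\zeta)}{1-t\zeta}
=-\frac1{1-t}\sum_{j=1}^pt^j\zeta^j\,\frac{d\zeta}{\zeta}.
$$
Thus $\ell_m(1-t\zeta)=-M_m(t)/(1-t)$. Now use a), the identity
$a-b\zeta=-b\zeta\,\sigma_{-1}(1-t\zeta)$, and $\ell_m(-b\zeta)=0$.
\end{proof}

\subsection{Linear forms on the class group.}

\begin{proof}[Proof of Theorem~\ref{cyclo}]
A class in $Cl(A)_{(p)}$ contains an ideal $I$ prime to $\mathfrak p$, and
$I^p=(u)$ with $u\in A_{\mathfrak p}^\times$. The class determines $u$ up to a
unit of $A$ and a $p$-th power in $A_{\mathfrak p}^\times$. By
Lemma~\ref{kummer}\,a) and b), the formula $\lambda_m[I]=\ell_m(u)$ defines a
linear form on $Cl(A)_{(p)}$, and $\lambda_m\circ\sigma_\nu=\nu^m\lambda_m$.

The characters $\nu\mapsto\nu^m$, for $m=3,5,\dots,p-2$, are odd and distinct.
So the nonzero forms $\lambda_m$ are linearly independent and vanish on the
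classes fixed by $\sigma_{-1}$. There are therefore at most $d_p^-$ of them.
Taking $I^p=(a-b\zeta)$ and $t=a/b$, Lemma~\ref{kummer}\,c) shows that
$\lambda_m\neq0$ whenever $M_m(t)\neq0$. The remaining index $m=p$ contributes
nothing to $r_p(t)$, since $M_p(t)=(t^p-t)/(t-1)=0$ in $\Z/p$. Hence
$d_p^-\geq r_p(t)$.

Finally, suppose that $a^p=b^p+c^p$ with $(a,b,c)=1$ and $p\nmid abc$. Then
$(a,b)=1$, $a-b\equiv c\not\equiv0\pmod p$, and
$c^p=\prod_{j=0}^{p-1}(a-b\zeta^j)$. A prime ideal containing two of these
factors would contain $a(1-\zeta)$ and $b(1-\zeta)$. It would thus be
$\mathfrak p$, which does not contain $c$. The factors are therefore pairwise
coprime, and each generates the $p$-th power of an ideal.
\end{proof}

\end{document}
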